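\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{An elementary proof of homogeneity in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ould Houcine and of Perin and
Sklinos that, in a free group of finite rank, two tuples with the same type
over a set $P$ differ by an automorphism fixing $P$ pointwise. The proof
needs only classical facts on free groups and surfaces. It uses no actions on
real trees, shortening argument, JSJ decomposition or hyperbolic towers, and
no earlier result on the first-order theory of free groups.
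\end{abstract}

\maketitle

\section{Introduction}

Tuples lying in one orbit of the automorphism group of a structure satisfy
the same formulas. A countable structure is \emph{homogeneous} when the
converse holds. Nies \cite{Nie03} established this property for the free
group of rank $2$. Higher ranks were settled independently by Ould Houcine
\cite{OH11} and by Perin and Sklinos \cite{PS12}.

For a group $G$, a subset $P$ and a finite tuple $\bar a$, we write
$tp^G(\bar a|P)$ for the set of formulas of the language of groups, with
parameters in $P$, that hold of $\bar a$ in $G$. The $\exists\forall$-formulas
among them form $tp^G_{\exists\forall}(\bar a|P)$. We omit $P$ when it is
empty. Our aim is a new proof of the following statement, which is Theorem~1.1
of \cite{OH11}.

\begin{thm}\label{main}
Let $F$ be a nonabelian free group of finite rank, $P$ an arbitrary subset of
$F$, and $\bar a,\bar b\in F^n$. If $tp^F(\bar a|P)=tp^F(\bar b|P)$, then some
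automorphism of $F$ is the identity on $P$ and maps $\bar a$ to $\bar b$. It
is enough to assume that
$tp^F_{\exists\forall}(\bar a|P)=tp^F_{\exists\forall}(\bar b|P)$.
\end{thm}

The earlier proofs depend on deep theories. Ould Houcine's argument, in its
version of April 2010, invokes the solution of Tarski's problem
\cite{Sel06,KM06}, Sela's quantifier elimination, Perin's description of
elementary subgroups \cite{Per11} and Pillay's theorem on primitive elements
\cite{Pil09}. Perin and Sklinos use three tools: the shortening argument,
which rests on the Rips theory of actions on real trees; the relative JSJ
decomposition; and Perin's construction of hyperbolic towers from
preretractions. Guirardel, Levitt and Sklinos \cite{GLS20} have shortened this
last construction, and they derive homogeneity, within the same framework,
from a theorem on all torsion-free hyperbolic groups.

The proof below is specific to free groups and needs none of these tools. Let
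$A$ be the smallest free factor containing $\bar a$. The problem is to find a
formula which holds of the inclusion of $A$ and forces a homomorphism $A\to F$
sending $\bar a$ to $\bar b$ to be injective. We realize $A$ as the
fundamental group of $2$-complexes which are surfaces outside a subgraph, and
we call two homomorphisms related if they agree on that subgraph. Two facts
then provide the formula.

\smallskip
$(1)$ A homomorphism related to the identity is injective
(Proposition~\ref{rigid}). This follows from a degree argument modulo $2$.

$(2)$ Finitely many complexes suffice to relate every non-injective
homomorphism sending $\bar a$ to $\bar b$ to one that kills an element of a
fixed finite set (Proposition~\ref{finite}). This follows from Whitehead's
lemma and the pigeonhole principle.

\smallskip
Section 2 lists the classical facts that we take for granted, and Section 3
proves four lemmas on free groups. Statement $(1)$ is the subject of Section
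4. In Section 5 we prove $(2)$ and obtain Theorem~\ref{main} for
$P=\emptyset$. Parameters are added in Section 6, and Section 7 contains two
remarks.

\begin{rem}
Several ideas are borrowed. The shape of the formula, which says that no
related homomorphism kills an element of a given finite set, comes from the
work of Sela, Perin and Sklinos \cite{Per11,PS12}. Both \cite{OH11} and
\cite{PS12} pass from two embeddings to an automorphism as we do. The lemmas
of Section 3 are known. The complexes of Section 5 are band complexes in the
sense of Makanin and Rips (see \cite{BF95,GLP94}), chosen in the spirit of
Guirardel's core \cite{Gui05}. Polynomial growth of orbits is a familiar
device in their study, and Lemma~\ref{dich} is a discrete relative of the
inequality for independent generators in \cite[Proposition 6.1]{GLP94}.
Finally, the use of degree follows the classical study of maps between
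surfaces. What we contribute is the relation of Definition~\ref{pair} and the
direct proofs of $(1)$ and $(2)$.
\end{rem}

\section{Prerequisites}

We use covering spaces and basic Bass--Serre theory \cite{SW79}, together with
the following facts \cite{LS77}. Free groups of finite rank are hopfian, so a
homomorphism between two of them is injective if its image has the same rank
as its domain. Nontrivial commuting elements of a free group have a nontrivial
common power. If $B$ is a free factor of $G$ and $L\leq G$, then $B\cap L$ is
a free factor of $L$.

By the last fact, a subset $Y$ of a free group $G$ of finite rank lies in a
smallest free factor, denoted $\cl_G(Y)$. We say that $Y$ \emph{fills} $G$ if
$\cl_G(Y)=G$. Thus $Y$ fills $\cl_G(Y)$, and
\begin{equation}\label{fill}
\text{if $Y$ fills a finitely generated subgroup $L\leq G$, then }
L\leq\cl_G(Y).
\end{equation}

We also need the change of coordinates principle for surfaces (compare
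\cite[\S1.3]{FM12}).

\begin{fact}\label{arcs}
Let $\Sigma$ be a compact surface, possibly disconnected or nonorientable. Let
$V\subseteq\Sigma$ and $Q\subseteq\partial\Sigma\setminus V$ be finite. Up to
homeomorphisms fixing $\partial\Sigma\cup V$ pointwise, there are finitely
many systems of disjoint properly embedded arcs which avoid $V$ and have their
endpoints in $Q$.
\end{fact}

Indeed, cutting along the arcs gives a surface of bounded topological
complexity, with marked points $V$, whose boundary consists of boundedly many
named oriented pieces. The classification of surfaces leaves finitely many
possibilities for these data. A homeomorphism between two cut surfaces which
respects the data can be glued back to a homeomorphism of $\Sigma$.

\section{Preliminaries}

In the first three lemmas, $G$ is a free group of finite rank and $Y$ is a
finite subset of $G$. The first two are forms of Turner's results on stable
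images \cite{Tur96}, and the finiteness argument is Takahasi's \cite{Tak51}.

\begin{lem}\label{cohopf}
If $Y$ fills $G$, then every injective endomorphism $p$ of $G$ fixing $Y$
pointwise is an automorphism.
\end{lem}

\begin{proof}
The set $Y$ fills each $p^k(G)$. In the cover of a rose for $G$ corresponding
to $p^k(G)$, consider the union of the based loops spelling the elements of
$Y$. Its fundamental group is a free factor of $p^k(G)$ containing $Y$, so it
is $p^k(G)$. This labelled graph has at most $\sum_{y\in Y}|y|$ edges. Hence
there are finitely many subgroups $p^k(G)$, and $p^{k+1}(G)=p^k(G)$ for some
$k$. By injectivity, $p(G)=G$.
\end{proof}

\begin{lem}\label{retr}
If an endomorphism $p$ of $G$ fixes $Y$ pointwise, then there is a retraction
$r$ of $G$ onto a subgroup containing $Y$ such that $\ker p\leq\ker r$.
\end{lem}

\begin{proof}
Choose $k\geq1$ so that $L=p^k(G)$ has least rank. Then $p$ maps $L$
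injectively into itself. Put $R=\cl_L(Y)$. We have $p(R)\leq R$ by
\eqref{fill}, so $p|_R$ is an automorphism of $R$ by Lemma~\ref{cohopf}. Take
$r=(p|_R)^{-k}\circ\pi\circ p^k$, where $\pi:L\to R$ is a retraction.
\end{proof}

\begin{lem}\label{maln}
Let $r:G\to R$ be a retraction and $g\in G$. If $gRg^{-1}\cap R\neq1$, then
$g\in R$. In particular, if $g^m\in R$ for some $m\geq1$, then $g\in R$.
\end{lem}

\begin{proof}
Let $c\in R\setminus\{1\}$ with $gcg^{-1}\in R$. Applying $r$, we see that
$g^{-1}r(g)$ commutes with $c$. It lies in $\ker r$, which contains no
nontrivial power of $c$. So $g=r(g)$.
\end{proof}

For the rest of this section and in the next, $A$ is a free group of finite
rank, and $\bar a=(a_1,\dots,a_n)$ is a nonempty tuple of nontrivial elements
which fills $A$. Fix a basis $S$ of $A$ minimizing $\sum_i|a_i|$.

Let $\LL$ be the finite set of pairs $(g,i)$ such that the segment $[g,ga_i]$
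of the Cayley tree of $A$ contains $1$. For $x\in S^{\pm1}$, let $\LL_x$
consist of the pairs whose segment contains the edge $[1,x]$. Let $\LL_*$
consist of those whose segment has $1$ as an endpoint. Every element of $S$
occurs in $\bar a$, so $\LL_x\neq\emptyset$. Moreover
\begin{equation}\label{shift}
(g,i)\mapsto(xg,i)\text{ is a bijection from $\LL_{x^{-1}}$ to $\LL_x$.}
\end{equation}
Each element of $\LL$ lies in exactly two of the sets $\LL_x,\LL_*$. Thus
$\LL$ is the edge set of a graph with vertex set $S^{\pm1}\cup\{*\}$, the
\emph{Whitehead graph}. A reduced word $a_i=x_1\cdots x_m$ contributes the
edges $\{*,x_1\},\{x_1^{-1},x_2\},\dots,\{x_m^{-1},*\}$. We need the following
form of Whitehead's cut vertex lemma \cite{Whi36}; see also \cite{Dic17}.

\begin{lem}\label{white}
Colour the elements of $\LL$ red and blue, using both colours, so that $\LL_*$
is red. Then $\LL_x$ contains both colours for at least two letters
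$x\in S^{\pm1}$.
\end{lem}

\begin{proof}
For $U\subseteq S^{\pm1}$, let $c(U)$ be the number of edges of the Whitehead
graph with exactly one end in $U$. We first check that
\begin{equation}\label{cap}
c(U)\geq|\LL_x|>0\quad\text{if $U$ contains exactly one of $x,x^{-1}$.}
\end{equation}
In the rose on $S$, move the half-edges in $U$ to a new vertex, joined to the
base point by a new edge. The edge $x$ is no longer a loop, and collapsing it
gives a rose, hence a new basis. The loops $a_i$ gain $c(U)$ crossings of the
new edge and lose $|\LL_x|$ crossings of $x$. So \eqref{cap} follows from the
choice of $S$.

Let $B$ be the set of letters $y$ such that $\LL_y$ is entirely blue. Suppose
that no $\LL_x$ has both colours. Then $B\neq\emptyset$ and $c(B)=0$, so
$B=B^{-1}$ by \eqref{cap}. Reading each $a_i$ from its first letter, which is
adjacent to $*$, we never meet a letter of $B$. This is impossible, since
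$\bar a$ fills $A$.

Suppose that exactly one $\LL_x$ has both colours. Then $c(B)$ counts its blue
elements and $c(B\cup\{x\})$ its red elements, so both numbers are less than
$|\LL_x|$. One of $B$ and $B\cup\{x\}$ contains exactly one of $x,x^{-1}$,
contradicting \eqref{cap}.
\end{proof}

\section{Quadratic pairs}

This section introduces the relation between homomorphisms that our formula
will express. All $2$-complexes are obtained by attaching polygons to a graph
along closed edge paths.

\begin{defn}\label{pair}
A \emph{quadratic pair} $(X,Z)$ consists of a finite connected $2$-complex
$X$, with a base vertex $o$ and an identification $\pi_1(X,o)=A$, and a
subgraph $Z$ containing all vertices, such that:

\smallskip
$(i)$ $H_2(X;\mathbb Z/2)=0$;

$(ii)$ exactly two sides of polygons are attached to each edge not in $Z$;

$(iii)$ each $a_i$ is represented by a loop in $Z$ based at $o$.

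\smallskip
A \emph{labelling} of $X$ in a group $F$ assigns to each oriented edge $e$ an
element $\lambda(e)\in F$, so that $\lambda(e^{-1})=\lambda(e)^{-1}$ and the
product around each polygon is $1$. It extends to homotopy classes of paths
between vertices, and so induces a homomorphism $A\to F$. Two homomorphisms
$A\to F$ are \emph{related through $(X,Z)$} if they are induced by labellings
which agree on the edges of $Z$.
\end{defn}

\begin{prop}\label{rigid}
An endomorphism of $A$ which is related to the identity through a quadratic
pair is injective.
\end{prop}

Fix a quadratic pair $(X,Z)$. Let $X'$ be obtained from $X$ by identifying all
vertices, and let $Z'$ be the image of $Z$. Up to homotopy, $X'$ is the wedge
of $X$ with finitely many circles. So $G=\pi_1(X')$ is free of finite rank,
$A$ is a free factor of $G$, and $(X',Z')$ still satisfies $(i)$ and $(ii)$.
Every edge path of $X$ defines an element of $G$. Let $Y\subseteq G$ be the
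set of elements defined by the edges of $Z$. By $(iii)$, $\langle Y\rangle$
contains $\bar a$.

\begin{lem}\label{degree}
If $r:G\to R$ is a retraction and $Y\subseteq R$, then $A\leq R$.
\end{lem}

\begin{proof}
Let $N$ be a regular neighbourhood of $Z'$. By $(ii)$, each component $\Sigma$
of the closure of $X'\setminus N$ is a compact surface meeting $N$ along its
boundary. Write $G_\Sigma$ for the image of $\pi_1(\Sigma)$ in $G$, defined up
to conjugacy.

\smallskip
\noindent\textit{Claim. Each $G_\Sigma$ lies in a conjugate of $R$.}

\smallskip
Represent $r$ by a cellular map $\rho:X'\to X'$ which is the identity on $Z'$.
It lifts to a map $\hat\rho:X'\to\hat X$, where $q:\hat X\to X'$ is the cover
corresponding to $R$. We use cellular chains modulo $2$. Let $\sigma$ be the
sum of the polygons meeting $\Sigma$. Then $\partial\sigma$ is supported in
$Z'$, so $\rho_\#\sigma-\sigma$ is a cycle, and $\rho_\#\sigma=\sigma$ by
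$(i)$.

The finite chain $\hat\sigma=\hat\rho_\#\sigma$ therefore projects to
$\sigma$, and so contains a polygon meeting some component $\hat\Sigma$ of
$q^{-1}(\Sigma)$. Since $\partial\hat\sigma$ is supported in $q^{-1}(Z')$, two
polygons sharing an edge outside $q^{-1}(Z')$ have the same coefficient in
$\hat\sigma$. Hence $\hat\sigma$ contains every polygon meeting $\hat\Sigma$,
and the cover $\hat\Sigma\to\Sigma$ is finite. Thus a subgroup of finite index
in $G_\Sigma$ lies in a conjugate of $R$. By Lemma~\ref{maln}, so does
$G_\Sigma$. This proves the claim.

\smallskip
In the universal cover of $X'$, the components of the preimages of $N$ and of
the surfaces are the vertices of a $G$-tree $\mathcal T$. Its edges are the
components of the preimages of the boundary circles. (No $\pi_1$-injectivity
is needed for this.) Some vertex $v_0$ has stabilizer $\langle Y\rangle$, and
by the claim every vertex stabilizer lies in a conjugate of $R$.

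Let $\mathcal T_0$ be the largest subtree containing $v_0$ whose edges all
have nontrivial stabilizer, and let $G_0$ be its setwise stabilizer. By
Lemma~\ref{maln}, a conjugate of $R$ meeting $R$ nontrivially equals $R$. By
induction on the distance to $v_0$, the stabilizer of every vertex of
$\mathcal T_0$ thus lies in $R$. For $g\in G_0$ we get
$1\neq g\langle Y\rangle g^{-1}\leq R$, whence $g\in R$. So $G_0\leq R$.

Collapse all edges of $\mathcal T$ with nontrivial stabilizer. Then $G_0$
becomes a vertex stabilizer of a $G$-tree with trivial edge stabilizers, so it
is a free factor of $G$. It contains $\bar a$, hence it contains
$\cl_G(\bar a)=A$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{rigid}]
Let $\lambda,\mu$ be labellings in $A$ which agree on $Z$ and induce the
identity and $f$ respectively. For each vertex $v$ choose an edge path
$\gamma_v$ from $o$ to $v$ with $\lambda(\gamma_v)=1$, taking $\gamma_o$
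trivial. This is possible because any path can be corrected by a loop at $o$.
For an edge $e$ from $v$ to $w$, the loop $\gamma_ve\gamma_w^{-1}$ represents
$\lambda(e)$, so $e=\gamma_v^{-1}\lambda(e)\gamma_w$ in $G$. Put
$$p(e)=\gamma_v^{-1}\mu(e)\gamma_w.$$
These expressions telescope along edge paths of $X$. Hence $p$ defines an
endomorphism of $G$ with $p|_A=f$. It fixes $Y$ pointwise, as $\lambda=\mu$ on
$Z$. The retraction $r$ given by Lemma~\ref{retr} is the identity on $A$ by
Lemma~\ref{degree}. Therefore $\ker f\leq A\cap\ker r=1$.
\end{proof}

\section{Homogeneity in free groups}

We keep $A$, $\bar a$ and $S$ as above, and fix a free group $F$ of finite
rank and a tuple $\bar b\in F^n$. The following proposition takes the place of
the shortening argument.

\begin{prop}\label{finite}
There are a finite family $\mathcal Q$ of quadratic pairs and a finite set
$\Omega\subseteq A\setminus\{1\}$ with the following property. Every
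non-injective homomorphism $f:A\to F$ with $f(\bar a)=\bar b$ is related,
through a member of $\mathcal Q$, to a homomorphism which kills an element of
$\Omega$.
\end{prop}

We begin by attaching a quadratic pair $(X_f,Z_f)$ to each homomorphism
$f:A\to F$ with $f(\bar a)=\bar b$. \emph{Bounded} will mean bounded
independently of $f$.

Let $T$ be the Cayley tree of $F$ for a fixed basis; we call its edges
\emph{unit edges}. For $\ell=(g,i)\in\LL$, let $I_\ell$ be the segment
$[f(g),f(g)b_i]$ of $T$. Let $K$ be the convex hull of all the $I_\ell$. Its
\emph{nodes} are its branch points and the endpoints of the $I_\ell$. They are
bounded in number and in valence, and $1$ is one of them. For $x\in S^{\pm1}$,
define the subtree $K_x$ and its nodes in the same way, using only
$\ell\in\LL_x$. Nodes of $K_x$ are nodes of $K$. By \eqref{shift}, the
isometry $f(x)^{-1}$ maps $K_x$ onto $K_{x^{-1}}$ and matches their nodes.

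Form $X_f$ by attaching to $K$, for each $s\in S$, a band $K_s\times[0,1]$,
with $(t,0)$ glued to $t$ and $(t,1)$ glued to $f(s)^{-1}t$. Collapsing $K$ to
a point and each band to its second factor is a homotopy equivalence onto the
rose on $S$. This identifies $\pi_1(X_f,1)$ with $A$.

The vertices of $X_f$ are the nodes of $K$. They cut $K$ into
\emph{horizontal edges}. The \emph{vertical edges} are the segments
$\{t\}\times[0,1]$ with $t$ a node of $K_s$, and they cut the bands into
polygons. The number of sides attached to a horizontal edge $e$ is
$$d(e)=|\{x\in S^{\pm1}: e\subseteq K_x\}|.$$
Call $e$ \emph{exceptional} if it lies in some $I_\ell$. Since $I_{(g,i)}$ has
length $|b_i|$, the exceptional edges have bounded total length. Let $Z_f$
consist of the vertices, the vertical edges, the exceptional edges, and the
horizontal edges with $d(e)\neq2$.

\begin{lem}\label{band}
$(1)$ The pair $(X_f,Z_f)$ is quadratic. As $f$ varies, finitely many pairs
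occur, up to isomorphisms preserving the base vertex and the identification
with $A$.

$(2)$ Label each vertical edge by $1$, and the horizontal edge from $v$ to $w$
by $v^{-1}w$. This is a labelling $\lambda_f$ which induces $f$.

$(3)$ If a horizontal edge $e$ of $Z_f$ is not exceptional, then $d(e)\geq3$.
\end{lem}

\begin{proof}
$(1)$ Conditions $(i)$ and $(ii)$ hold by construction. Let
$a_i=x_1\cdots x_m$ be reduced and put $g_j=(x_1\cdots x_j)^{-1}$. For
$0\leq j<m$ we have $(g_j,i)\in\LL_{x_{j+1}}$, so a vertical edge reading
$x_{j+1}$ leads from $f(g_j)$ to $f(g_{j+1})$. These edges form a path from
$1$ to $b_i^{-1}$. Closing it by $I_{(g_m,i)}=[b_i^{-1},1]$ gives $(iii)$. The
pair is determined by the combinatorial tree $K$ with its nodes and base
vertex, the subtrees $K_x$, the matchings of their nodes, and the set of
exceptional edges. These data have bounded size.

$(2)$ Left translation does not change $v^{-1}w$, so the product around each
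polygon is $1$. If $t$ is a node of $K_s$, the loop which goes from $1$ to $t$
in $K$, crosses the band and returns in $K$ has label
$t\,(f(s)^{-1}t)^{-1}=f(s)$.

$(3)$ Removing the interior of $e$ splits $K$ into two subtrees. Every
$I_\ell$ lies in one of them, and each of them contains some $I_\ell$. Colour
$\ell$ red if $I_\ell$ is on the side of $1$, and blue otherwise. Then $\LL_*$
is red. If $\LL_x$ contains both colours, then $e\subseteq K_x$. So
$d(e)\geq2$ by Lemma~\ref{white}, while $d(e)\neq2$ by the definition of
$Z_f$.
\end{proof}

\begin{lem}\label{dich}
There is an integer $C$, independent of $f$, such that one of the following
holds:

$(a)$ the horizontal edges of $Z_f$ have total length at most $C$;

$(b)$ some embedded circle in $X_f$ avoids the vertices, meets $Z_f$ in at
least one and at most $C$ points, and represents the conjugacy class of a
nontrivial element of $\ker f$.
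\end{lem}

\begin{proof}
Let $\Theta\subseteq X_f$ be the finite graph whose vertices are the midpoints
of the unit edges of $K$ and whose edges are the segments $\{t\}\times[0,1]$,
for midpoints $t\in K_s$. From a vertex $t$ there leaves one edge reading $x$
for each $x$ with $t\in K_x$, and it ends at $f(x)^{-1}t$. So $t$ has valence
$d(e)$, where $e$ is the horizontal edge containing $t$. An embedded circle in
$\Theta$ reads a nonempty reduced word $u$, and $f(u)$ fixes a point of $T$.
Hence $u\neq1$ and $f(u)=1$.

Let $M=\Theta\cap Z_f$, so that $|M|$ is the total length in $(a)$. It
suffices to show that either $|M|$ is bounded or $\Theta$ contains a circle
through a bounded positive number of points of $M$.

A \emph{strand} is a nontrivial reduced edge path of $\Theta$ with both ends
in $M$ and no interior vertex in $M$. Vertices outside $M$ have valence $2$,
so each edge leaving a point of $M$ begins a unique strand. Number the points
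of $M$ by distinct integers, consecutively along each horizontal edge of
$Z_f$.

\smallskip
\noindent\textit{Claim. There is a set $D$ of boundedly many maps of the form
$j\mapsto\pm j+c$ such that every strand leads from a point $j$ to the point
$\delta(j)$ for some $\delta\in D$.}

\smallskip
For each horizontal edge $e$ of $Z_f$ and each $x$ with $e\subseteq K_x$, list
in order the strands which leave $e$ by the letter $x$. There are boundedly
many lists. Follow two consecutive strands of a list simultaneously. After one
step they are at the midpoints of two adjacent unit edges. If the common
endpoint of these unit edges is not a node of $K$, then they lie in the same
horizontal edge. In that case either both strands end, or both continue by the
same letter and we repeat the argument.

Thus the two strands read the same word and end in the same horizontal edge,
unless at some step the common endpoint is a node. Call the latter event a
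\emph{break}. The node, the two unit edges and the last letter read determine
the two strands, which can be traced backwards uniquely. So there are
boundedly many breaks, and they cut the lists into boundedly many runs. The
strands of a run read the same word $u$ and end in the same horizontal edge.
The isometry $f(u)^{-1}$ takes their initial points to their terminal points,
so it acts on the numbers by a single map $j\mapsto\pm j+c$. This proves the
claim.

\smallskip
Let $m$ be a bound for $|D|$. A composite of $k$ maps of $D$ has the form
$j\mapsto\pm j+\sum_i k_ic_i$, where the $c_i$ are the constants occurring in
$D$ and the $k_i$ are integers with $|k_i|\leq k$. So the paths made of $k$
strands which start at a given point have at most $2(2k+1)^m$ terminal points.
Fix $k$, independent of $f$, such that
$$2^k>2(2k+1)^m.$$

Boundedly many points of $M$ lie in exceptional edges, and at most $2|S|$
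strands leave any point. So if $|M|$ exceeds a suitable bound, some $t\in M$
cannot be joined to an exceptional edge by $k$ or fewer strands. By
Lemma~\ref{band}(3), at least $2^k$ reduced paths made of $k$ strands start at
$t$. Two of them have the same terminal point. Their union is not a tree, so
it contains an embedded circle. This circle is a union of strands and contains
at most $2k$ points of $M$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{finite}]
Let $\mathcal Q$ be a set of representatives for the pairs $(X_f,Z_f)$. It is
finite by Lemma~\ref{band}(1). We may treat each $(X,Z)\in\mathcal Q$
separately, so consider the non-injective $f$ whose pair is identified with
$(X,Z)$.

For those satisfying $(a)$, there are finitely many possible restrictions of
$\lambda_f$ to $Z$. For each restriction that occurs, choose one such
homomorphism $f_0$ and put a nontrivial element of $\ker f_0$ in $\Omega$.
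Every $f$ with the same restriction is related to $f_0$.

For those satisfying $(b)$, let $\gamma_f$ be the circle obtained. Let
$\mathcal H$ be the group of homeomorphisms of $X$ which fix the vertices and
map each oriented edge of $Z$ to itself. The circles $\gamma_f$ lie in
finitely many $\mathcal H$-orbits. To see this, fix $C$ points inside each
edge of $Z$. After applying an element of $\mathcal H$, we may assume that
$\gamma_f$ meets $Z$ only in these points. Gluing the polygons of $X$ only
along the edges outside $Z$ gives a compact surface $\Sigma$, in which
$\gamma_f$ becomes a system of disjoint arcs with endpoints in a fixed finite
set. The arcs avoid the set $V$ of corners of the polygons. A homeomorphism of
$\Sigma$ fixing $\partial\Sigma\cup V$ pointwise induces an element of
$\mathcal H$, so Fact~\ref{arcs} gives the assertion.

From each of these orbits choose a circle $\gamma$, and put in $\Omega$ an
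element $\omega$ of the nontrivial conjugacy class that it represents. If
$\gamma_f=h(\gamma)$ with $h\in\mathcal H$, then $f\circ h_*$ kills $\omega$.
The labelling $e\mapsto\lambda_f(h(e))$ induces $f\circ h_*$ and agrees with
$\lambda_f$ on $Z$. So $f$ is related to $f\circ h_*$.
\end{proof}

We can now write down the formula. From here on the tuples are arbitrary.

\begin{prop}\label{embed}
Let $F_1,F_2$ be free groups of finite rank, $\bar a\in F_1^n$ and
$\bar b\in F_2^n$. If
$tp^{F_1}_{\exists\forall}(\bar a)\subseteq tp^{F_2}_{\exists\forall}(\bar b)$,
then there is an embedding $\cl_{F_1}(\bar a)\to F_2$ sending $\bar a$ to
$\bar b$.
\end{prop}

\begin{proof}
If $a_i=1$ then $b_i=1$, so we may assume that $\bar a$ is a nonempty tuple of
nontrivial elements. Put $A=\cl_{F_1}(\bar a)$, and let $\mathcal Q,\Omega$ be
given by Proposition~\ref{finite} for $F=F_2$. Let $\bar s$ be a basis of $A$
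and write $\bar a=\bar w(\bar s)$. We regard elements of $\Omega$ as words in
$\bar s$, and identify a homomorphism defined on $A$ with the image of
$\bar s$.

For $(X,Z)\in\mathcal Q$, the statement that $\bar y$ and $\bar z$ are related
through $(X,Z)$ is an existential formula $\theta_{X,Z}(\bar y,\bar z)$
without parameters. It asserts that there are two labellings, equal on $Z$,
taking the values $\bar y$ and $\bar z$ on fixed edge loops representing
$\bar s$. Hence
$$\varphi(\bar y):=\forall\bar z\bigwedge_{(X,Z)\in\mathcal Q}
\Big(\theta_{X,Z}(\bar y,\bar z)\Rightarrow
\bigwedge_{\omega\in\Omega}\omega(\bar z)\neq1\Big)$$
is equivalent to a universal formula.

Suppose that $g:A\to F_1$ is related to the inclusion, and let $\pi:F_1\to A$
be a retraction. Then $\pi\circ g$ is related to the identity, so $g$ is
injective by Proposition~\ref{rigid}. Thus $F_1\models\varphi(\bar s)$, and
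$\bar a$ satisfies the $\exists\forall$-formula
$$\exists\bar y\,\big(\bar x=\bar w(\bar y)\wedge\varphi(\bar y)\big).$$
So $\bar b$ satisfies it in $F_2$. A witness $\bar y$ defines a homomorphism
$f:A\to F_2$ with $f(\bar a)=\bar b$, and $f$ is injective by
Proposition~\ref{finite}.
\end{proof}

\begin{prop}\label{nopar}
Let $F$ be a free group of finite rank and $\bar a,\bar b\in F^n$. If
$tp^F_{\exists\forall}(\bar a)=tp^F_{\exists\forall}(\bar b)$, then some
automorphism of $F$ maps $\bar a$ to $\bar b$.
\end{prop}

\begin{proof}
Put $A=\cl_F(\bar a)$ and $B=\cl_F(\bar b)$. Proposition~\ref{embed} gives
embeddings $f:A\to F$ and $g:B\to F$ with $f(\bar a)=\bar b$ and
$g(\bar b)=\bar a$. By \eqref{fill}, $f(A)\leq B$ and $g(B)\leq A$. By
Lemma~\ref{cohopf}, $f\circ g$ is an automorphism of $B$, so $f$ is an
isomorphism from $A$ onto $B$. Free complements of $A$ and $B$ in $F$ then
have equal rank, and $f$ extends to an automorphism of $F$.
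\end{proof}

\section{Dealing with parameters}

Infinite sets of parameters reduce to finite ones by the standard argument
showing that free groups are equationally noetherian \cite{Gub86}.

\begin{lem}\label{noeth}
Every subset $P$ of a free group $F$ of finite rank has a finite subset $P_0$
such that any endomorphism of $F$ fixing $P_0$ pointwise fixes $P$ pointwise.
\end{lem}

\begin{proof}
Embed $F$ in $SL_2(\mathbb Z)$. Let $\bar s$ be a basis of $F$ and write
$c=w_c(\bar s)$ for $c\in P$. An endomorphism $\bar s\mapsto\bar y$ fixes $c$
exactly when $w_c(\bar y)=c$, which is a system of polynomial equations in the
matrix entries of $\bar y$. By Hilbert's basis theorem, finitely many of these
systems imply all of them.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $\bar c$ enumerate the set $P_0$ of Lemma~\ref{noeth}. The tuples
$(\bar a,\bar c)$ and $(\bar b,\bar c)$ have the same $\exists\forall$-type.
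By Proposition~\ref{nopar}, some automorphism maps the first to the second. It
fixes $P_0$, hence $P$, pointwise.
\end{proof}

\section{Remarks}

$(1)$ Two of the theorems used in \cite{OH11} follow from the above. Pillay's
theorem \cite{Pil09}, that an element with the type of a primitive element is
primitive, is a special case of Theorem~\ref{main}.

For Perin's theorem \cite{Per11}, let $E$ be an elementary subgroup of a free
group $F$ of finite rank $m$. Every finite subset of $E$ lies in a subgroup of
$E$ generated by $m$ elements. So each finitely generated free factor of $E$
is a free factor of such a subgroup, and $E$ has rank at most $m$.
Proposition~\ref{embed}, applied to a basis of $E$, gives an embedding
$\cl_F(E)\to E$ which is the identity on $E$. Hence $E=\cl_F(E)$ is a free
factor of $F$.

\smallskip
$(2)$ In Theorem~\ref{main}, $\exists\forall$-types cannot be replaced by
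existential types. Kharlampovich and Natoli \cite{KN20} give counterexamples
in every finite rank at least $3$.

\end{document}
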